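\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}
\usepackage{etoolbox}
\AtEndEnvironment{proof}{\phantom{}\hfill$\blacksquare$}

\renewcommand{\phi}{\varphi}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\PLL}{\mathsf{PLL}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\WK}{\mathsf{WK}}
\newcommand{\mCK}{\mu\mathsf{CK}}
\newcommand{\mWK}{\mu\mathsf{WK}}
\newcommand{\GLL}{\mathsf{GLL}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Lit}{\mathrm{Lit}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\lax}{{\bigcirc}}
\newcommand{\Diam}{\Diamond}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Ei}{\mathsf{E}}
\newcommand{\Ai}{\mathsf{A}}
\newcommand{\Bi}{\mathsf{B}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\hth}{\hat\theta}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ov}[1]{\overline{#1}}

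\title{Uniform interpolation with the lax modality and with constructive fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Uniform interpolation with lax modality and fixed points}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Pitts' construction of uniform interpolants follows a terminating proof search. Van der Giessen and Shillito recently extended it to the diamond of the constructive modal logics CK and WK. We carry their treatment of the diamond over to two settings in which proof search loops. First, we prove that propositional lax logic has uniform interpolation. This settles a problem that Iemhoff left open after a gap was found in her proof. Second, we prove uniform interpolation for the constructive modal $\mu$-calculi over CK and WK, for which even Craig interpolation appears to be new. In all three logics the interpolants are computable and respect the polarities of variables.
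\keywords{Uniform Interpolation \and Lax Logic \and Modal $\mu$-Calculus \and Constructive Modal Logic.}
\end{abstract}

\section{Introduction}

Constructive modal logics extend intuitionistic propositional logic $\IL$ with a box and a diamond, where the diamond need not distribute over disjunction. The base system is $\CK$ \cite{MP05}, and Wijesekera's logic $\WK$ \cite{Wij90} adds the axiom $\neg\Diam\bot$. We study two kinds of logic related to them. The first is \emph{propositional lax logic} $\PLL$ \cite{FM97}, the logic of strong monads and of nuclei on Heyting algebras. Its modality $\lax$ is the diamond of constructive $\mathsf{S4}$ when the box is trivial \cite{AMPR01}. The second arises by adding least and greatest fixed points. Pacheco \cite{Pac26} developed the \emph{constructive $\mu$-calculus} over $\CK$, with a game semantics and a labelled non-wellfounded calculus. We denote it by $\mCK$, and its counterpart over $\WK$ by $\mWK$. An intuitionistic $\mu$-calculus based on the Lewis arrow is due to Afshari and Grotenhuis \cite{AG25}.

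A logic has \emph{uniform interpolation} if every formula has a strongest consequence, and a weakest sufficient condition, among the formulas that avoid a given variable. \emph{Uniform Lyndon interpolation} \cite{Kur20} asks for the same when positive and negative occurrences can be forbidden separately. Pitts \cite{Pit92} proved uniform interpolation for $\IL$ by recursion on a terminating sequent calculus. His method has been applied to the box-only logics $\mathsf{iK}$, $\mathsf{iKD}$ \cite{Iem19} and $\mathsf{iSL}$ \cite{FGGS24}, and van der Giessen and Shillito \cite{GS26} extended it to $\CK$ and $\WK$. Sato \cite{Sat26} has since proved Lyndon interpolation for these two logics. On the negative side, uniform interpolation fails for $\mathsf{iK4}$ and $\mathsf{iS4}$ \cite{Gie22}, and Fischer Servi's $\mathsf{IK}$ lacks even Craig interpolation \cite{ABL26}. Very recently, Li \cite{Li26} showed that uniform interpolation fails for $\mathsf{IEL}^-$, which is $\PLL$ without the law $\lax\lax\phi\to\lax\phi$.

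Lax logic is known to have Craig interpolation, and Iemhoff \cite{Iem24} proposed a proof of uniform interpolation through a terminating calculus. A note added to the arXiv version of her paper withdraws that proof, because the calculus was not shown to be complete, and records the question as open. For the classical $\mu$-calculus, uniform interpolation was proved with automata by D'Agostino and Hollenberg \cite{DH00}, and with cyclic proofs by Afshari, Leigh and Men\'endez Turata \cite{ALM21}. These results do not transfer directly along the G\"odel translation, since nothing makes the classical interpolant the translation of a constructive formula. We know of no interpolation theorem for $\mCK$ or $\mWK$.

The idea we take from \cite{GS26} is that of a \emph{partial application} of a modal rule. The diamond rule involves several formulas at once, and some of them may lie in the context that is hidden from the interpolant. The construction therefore needs a clause for each way of splitting the rule between the visible and the hidden part. We combine this idea with the treatment of loops in proof search as fixed-point equations, which is familiar from classical provability logics and fixed-point logics \cite{Bil06,ALM21,SS26}.

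\paragraph{Our contributions}
We prove that $\PLL$, $\mCK$ and $\mWK$ have uniform Lyndon interpolation, and hence uniform, Lyndon and Craig interpolation. To this end we
(1) run a Pitts-style construction on the ordinary, non-terminating calculus for $\PLL$, and show that the resulting equations are solved by linearly many iterations,
(2) give a sound and complete proof game for $\mCK$ in which each move is a derivation in $\IL$, and
(3) express the partial applications of the modal rules as Horn clauses, which lets us lift propositional interpolants through this game.
The results for the $\mu$-calculi cover the full language, with arbitrary alternation and with bound variables inside antecedents of implications.

\section{Preliminaries}

We work with three languages over a countably infinite set $\Prop$ of variables. The language $\lang$ is given by
\[
\phi ::= p\mid\bot\mid\phi\land\phi\mid\phi\lor\phi\mid\phi\to\phi .
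\]
The language $\lang_\lax$ adds $\lax\phi$ to this grammar. The language $\lang_\mu$ instead adds $\Box\phi$, $\Diam\phi$, $\mu p.\phi$ and $\nu p.\phi$, where the bound variable $p$ must have no free negative occurrence in $\phi$. We let $\eta$ range over $\{\mu,\nu\}$, and define $\neg$, $\top$ and empty conjunctions and disjunctions as usual.

\begin{definition}
A \emph{literal} is an expression $p^+$ or $p^-$ with $p$ a variable. For a set $P$ of literals, $\ov P$ is obtained by reversing all signs. We put $\Lit(p)=\{p^+\}$, $\Lit(\bot)=\emptyset$,
\[
\Lit(\phi\to\psi)=\ov{\Lit(\phi)}\cup\Lit(\psi),\qquad
\Lit(\eta p.\phi)=\Lit(\phi)\setminus\{p^+\},
\]
and take the union over the immediate subformulas in all other cases. A formula $\phi$ is \emph{$P$-free} if $\Lit(\phi)\cap P=\emptyset$.
\end{definition}

The logic $\PLL$ extends $\IL$, over $\lang_\lax$, with the axioms $\phi\to\lax\phi$ and $(\phi\to\lax\psi)\to(\lax\phi\to\lax\psi)$. Its only rule is modus ponens. The modality $\lax$ is monotone, and $\PLL$ proves
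\begin{equation}\label{eq:lax}
\begin{gathered}
\lax\lax\phi\leftrightarrow\lax\phi,\qquad
\lax(\phi\land\psi)\leftrightarrow\lax\phi\land\lax\psi,\\
\lax(\phi\lor\psi)\leftrightarrow\lax(\lax\phi\lor\lax\psi).
\end{gathered}
\end{equation}

The $\mu$-calculi are defined semantically, following \cite{MP05,Pac26}.

\begin{definition}
A \emph{model} is a tuple $M=(W,W^\bot,\le,R,V)$, where $\le$ is a preorder and $R$ a binary relation on $W$. The set $W^\bot\subseteq W$ of \emph{fallible} worlds is closed under $\le$ and $R$, and each fallible world has an $R$-successor. The valuation $V$ takes values in the complete Heyting algebra $\mathrm{Up}(M)$ of $\le$-upsets that contain $W^\bot$.
\end{definition}

For an \emph{arbitrary} $U\subseteq W$ we define two elements of $\mathrm{Up}(M)$:
\begin{align*}
\Box U&=\{w\mid R[v]\subseteq U\cup W^\bot\text{ for all }v\ge w\},\\
\Diam U&=\{w\mid R[v]\cap(U\cup W^\bot)\neq\emptyset\text{ for all }v\ge w\}.
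\end{align*}
Both operations are monotone, and
\begin{equation}\label{eq:modal}
\Box W=W,\qquad \Box U\cap\Box U'=\Box(U\cap U'),\qquad \Box U\cap\Diam U'\subseteq\Diam(U\cap U').
\end{equation}
The truth set $\sem\phi\in\mathrm{Up}(M)$ is computed with these operations, the Heyting operations, and least and greatest fixed points in $\mathrm{Up}(M)$.\footnote{In \cite{Pac26} fallible worlds are not required to have successors, and least fixed points are approximated from $\emptyset$. Our conventions ensure that $\bot\to\phi$ is valid for every $\phi$. They make no difference when $W^\bot=\emptyset$.} The logic $\mCK$ consists of the formulas that are true at all worlds of all models. The logic $\mWK$ is defined likewise from the models with $W^\bot=\emptyset$. For each of our logics $L$ we write $\vdash_L\phi$ if $\phi\in L$, and $\Gamma\vdash_L\phi$ if $\vdash_L\bigwedge\Gamma\to\phi$.

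\section{Proof systems for $\PLL$ and $\mCK$}

This section presents the proof systems on which the interpolants are built. The calculus for $\PLL$ is known. For $\mCK$ we first turn formulas into equation systems, and then characterise validity by a game.

\subsection{A sequent calculus for $\PLL$}

The calculus $\GLL$ is shown in Figure~\ref{fig:GLL}. Antecedents are finite \emph{sets}, a comma denotes union, and the left rules keep their principal formula.

\begin{figure}[t]
\small
\begin{gather*}
\dfrac{p\in\Gamma}{\Gamma\Ra p}\,(\mathrm{Id})\qquad
\dfrac{\bot\in\Gamma}{\Gamma\Ra\delta}\,(\bot\mathrm L)\qquad
\dfrac{\alpha\land\beta\in\Gamma\quad\Gamma,\alpha,\beta\Ra\delta}{\Gamma\Ra\delta}\,(\land\mathrm L)\\[1.5ex]
\dfrac{\alpha\lor\beta\in\Gamma\quad\Gamma,\alpha\Ra\delta\quad\Gamma,\beta\Ra\delta}{\Gamma\Ra\delta}\,(\lor\mathrm L)\qquad
\dfrac{\Gamma\Ra\alpha\quad\Gamma\Ra\beta}{\Gamma\Ra\alpha\land\beta}\,(\land\mathrm R)\\[1.5ex]
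\dfrac{\alpha\to\beta\in\Gamma\quad\Gamma\Ra\alpha\quad\Gamma,\beta\Ra\delta}{\Gamma\Ra\delta}\,({\to}\mathrm L)\qquad
\dfrac{\Gamma\Ra\alpha_i}{\Gamma\Ra\alpha_1\lor\alpha_2}\,(\lor\mathrm R_i)\\[1.5ex]
\dfrac{\Gamma,\alpha\Ra\beta}{\Gamma\Ra\alpha\to\beta}\,({\to}\mathrm R)\qquad
\dfrac{\lax\alpha\in\Gamma\quad\Gamma,\alpha\Ra\lax\beta}{\Gamma\Ra\lax\beta}\,(\lax\mathrm L)\qquad
\dfrac{\Gamma\Ra\alpha}{\Gamma\Ra\lax\alpha}\,(\lax\mathrm R)
\end{gather*}
\caption{The sequent calculus $\GLL$.}
\label{fig:GLL}
\end{figure}

\begin{theorem}[\cite{FM97,Iem24}]\label{thm:GLL}
$\Gamma\Ra\delta$ is derivable in $\GLL$ if and only if $\Gamma\vdash_\PLL\delta$.
\end{theorem}

This is the cut-elimination theorem of Fairtlough and Mendler. A version without structural rules is Theorem~1 of \cite{Iem24}, which is not affected by the gap in that paper. A proof in that version becomes a $\GLL$-proof when one reads multisets as sets and retains all antecedent formulas in the premises. Proof search in $\GLL$ can loop, most importantly through the left premise of $({\to}\mathrm L)$.

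\subsection{Equation systems}

A \emph{signed set} is a finite set $X$, disjoint from $\Prop$, each element of which is either \emph{positive} or \emph{negative}. We regard $\Box x$ and $\Diam x$, for $x\in X$, as new propositional variables, called the \emph{modal atoms} of $x$. A \emph{one-step formula} over $X$ is an $\lang$-formula over $\Prop$ and these atoms. It has \emph{sign $+$} if the atoms of positive elements occur in it only positively, and those of negative elements only negatively. It has \emph{sign $-$} if the reverse holds.

\begin{definition}
A \emph{system} $\Sy=(X,\theta,\Omega)$ consists of a signed set $X$ and, for each $x\in X$, a one-step formula $\theta_x$ over $X$ with the sign of $x$, and a \emph{rank} $\Omega(x)\in\mathbb N$. The set $\Lit(\Sy)$ consists of the literals over $\Prop$ that lie in $\Lit(\theta_x)$ for some positive $x$, or in $\ov{\Lit(\theta_x)}$ for some negative $x$.
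\end{definition}

Fix a model. A \emph{marking} of $X$ is a set $Z\subseteq W\times X$. A pair $(w,x)\in Z$ claims that $x$ is true at $w$ if $x$ is positive, and false at $w$ if $x$ is negative. Accordingly, let $V_Z(x)$ be $\{w\mid(w,x)\in Z\}$ for positive $x$, and the complement of this set for negative $x$. We write $\Vdash_Z$ for the forcing of one-step formulas when $\Box x$ and $\Diam x$ denote $\Box V_Z(x)$ and $\Diam V_Z(x)$. The sign conditions make the following map monotone:
\[
\Phi(Z)=\{(w,x)\mid x\text{ positive},\ w\Vdash_Z\theta_x\}\cup\{(w,x)\mid x\text{ negative},\ w\nVdash_Z\theta_x\}.
\]
The \emph{solution} $\Sol(\Sy)$ is obtained by solving $Z=\Phi(Z)$ rank by rank. The part of $Z$ of lowest rank is determined first, as a function of the other parts. It is the greatest fixed point if the rank is even and the least if it is odd. This function is substituted into the remaining equations, and one continues with the next rank. We put $\sem x=V_{\Sol(\Sy)}(x)$.

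Call an infinite sequence over $X$, or over $W\times X$, \emph{even} or \emph{odd} according to the largest rank that occurs infinitely often in it. A \emph{certificate} is a marking $Z$ together with a relation $\leadsto$ on $Z$ such that
\begin{description}
\item[(C1)] every $c\in Z$ belongs to $\Phi(\{c'\mid c\leadsto c'\})$, and
\item[(C2)] every infinite $\leadsto$-path is even.
\end{description}

\begin{proposition}\label{prop:cert}
$\Sol(\Sy)$ carries a certificate, and it contains every marking that carries one.
\end{proposition}
\begin{proof}
Consider the parity game in which one player moves from $c\in W\times X$ to a marking $Z'$ with $c\in\Phi(Z')$, her opponent moves to some $c'\in Z'$, and she wins the even infinite plays. For every monotone $\Phi$, the pairs $c$ from which she wins are exactly those in the nested fixed point \cite{AN01,BKMP19}. In a parity game with finitely many ranks, one positional strategy wins on the whole winning region \cite{Zie98}. A certificate is precisely a positional strategy that stays in $Z$ and wins from each element of $Z$.
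\end{proof}

In particular, the solution of a disjoint union $\Sy\uplus\Sy'$ is the union of the two solutions. The \emph{dual} of $\Sy$ is obtained by reversing the signs of all elements and adding $1$ to all ranks. This complements the markings and exchanges least and greatest fixed points. So the dual has the same sets $\sem x$, and its literals are $\ov{\Lit(\Sy)}$.

To pass from formulas to systems we use Ruitenburg's theorem \cite{Rui84}, as Afshari and Grotenhuis \cite{AG25} do to obtain guarded formulas. Let $\alpha^n(p)$ be the $n$-th iterate of an $\lang$-formula $\alpha(p)$. The theorem states that $\vdash_\IL\alpha^n(p)\leftrightarrow\alpha^{n+2}(p)$ for some $n$. If $p^-\notin\Lit(\alpha)$, the iterates of $\bot$ increase and those of $\top$ decrease, so both sequences are constant from $n$ on. Hence $\alpha^n(\bot)$ and $\alpha^n(\top)$ define the least and greatest fixed points of $\alpha$ in every Heyting algebra. Their literals lie in $\Lit(\alpha)\setminus\{p^+\}$.

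\begin{lemma}\label{lem:trans}
\begin{enumerate}
\item For each $\phi\in\lang_\mu$ there are a system $\Sy$ and a positive element $x$ such that $\sem x=\sem\phi$ in all models and $\Lit(\Sy)\subseteq\Lit(\phi)$.
\item For each system $\Sy$ and positive element $x$ there is $\phi\in\lang_\mu$ such that $\sem\phi=\sem x$ in all models and $\Lit(\phi)\subseteq\Lit(\Sy)$.
\end{enumerate}
Both statements also hold for negative $x$, with $\ov{\Lit(\Sy)}$ in place of $\Lit(\Sy)$.
\end{lemma}
\begin{proof}
The last claim follows from the others by duality. We use three standard facts about monotone maps on complete lattices \cite[Ch.~1]{AN01}. These are the diagonal rule $\eta U.f(U,U)=\eta U.\eta U'.f(U',U)$, the rolling rule $\eta(g\circ f)=g(\eta(f\circ g))$, and Beki\'c's principle that a simultaneous fixed point can be computed one variable at a time.

(1) By induction on $\phi$ we find a system $\Sy$ and a one-step formula $\iota$ of sign $+$ whose truth set under $\Sol(\Sy)$ is $\sem\phi$, such that the literals over $\Prop$ of $\Sy$ and of $\iota$ lie in $\Lit(\phi)$. It then suffices to add a fresh positive $x$ with $\theta_x=\iota$.

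For variables and $\bot$ take the empty system and $\iota=\phi$. For a binary connective take the disjoint union of the two systems, after dualising that of the antecedent in the case of $\to$, and apply the connective to the two one-step formulas. For $\Box\psi$ and $\Diam\psi$ add a fresh positive $x$ whose equation is the one-step formula for $\psi$, and take $\Box x$ or $\Diam x$.

Let $\phi=\eta p.\psi$, and let $\Sy=(X,\theta,\Omega)$ and $\iota$ be given for $\psi$. When $p$ denotes $U\in\mathrm{Up}(M)$, write $S(U)$ for the solution of $\Sy$ and $\iota(U,Z)$ for the truth set of $\iota$ under $Z$. Both maps are monotone, because $p^-\notin\Lit(\psi)$. Ruitenburg's theorem gives a one-step formula $\kappa$ of sign $+$, without $p$ and without new literals, whose truth set under $Z$ is $\kappa(Z)=\eta U'.\iota(U',Z)$. By the diagonal and rolling rules,
\[
\sem\phi=\eta U.\iota(U,S(U))=\eta U.\kappa(S(U))=\kappa\bigl(\eta Z.S(\kappa(Z))\bigr).
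\]
Take a copy $X'=\{x'\mid x\in X\}$ of the signed set $X$, and let $\kappa'$ be the copy of $\kappa$ over $X'$. Define a system on $X\cup X'$ by giving both $x$ and $x'$ the formula $\theta_x[\kappa'/p]$. This is a one-step formula with the sign of $x$, and the literal condition is preserved. The elements of $X$ keep their ranks. Those of $X'$ get one common larger rank, which is even if $\eta=\nu$ and odd otherwise. Given a marking $Z$ of $X'$, the equations for $X$ have the solution $S(\kappa(Z))$. Since this is a fixed point of those equations, substituting it into the equations for $X'$ gives $Z=S(\kappa(Z))$. So the $X'$-part of the solution is $\eta Z.S(\kappa(Z))$, and $\kappa'$ is the required formula.

(2) The set $V_{\Phi(Z)}(y)$ is the truth set of $\theta_y$, so it always lies in $\mathrm{Up}(M)$. All fixed points in the definition of $\Sol(\Sy)$ can therefore be taken in $\mathrm{Up}(M)$. We treat the elements of $X$ as fresh variables and eliminate them in order of increasing rank. If $y$ currently has the equation $y=\psi$, replace $\psi$ by $\eta y.\psi$ and substitute this formula for $y$ in all other equations. Here $\eta=\nu$ if $y$ is positive of even rank or negative of odd rank, and $\eta=\mu$ otherwise. Two properties of the right-hand side of each $y$ are preserved. Elements with the sign of $y$ occur only positively in it, and the others only negatively. Its literals over $\Prop$ lie in $\Lit(\Sy)$ if $y$ is positive, and in $\ov{\Lit(\Sy)}$ if $y$ is negative. So each binder is legitimate, and the final right-hand side of $x$ is as required.
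\end{proof}

\subsection{A proof game for $\mCK$}

Our game is a constructive version of the tableau games of Niwi\'nski and Walukiewicz \cite{NW96}. We present it one modal step at a time, as is customary for coalgebraic fixed-point logics \cite{MSV15}.

A \emph{partial sequent} over a signed set is a subset with at most one negative element. It is a \emph{sequent} if it has exactly one negative element $y$, and we then write it as $Y\Ra y$, where $Y$ is its positive part. A world $w$ \emph{realises} a partial sequent $s$ under $Z$ if $\{w\}\times s\subseteq Z$. A sequent $Y\Ra y$ is \emph{valid in $\Sy$} if no world of any model realises it under $\Sol(\Sy)$, that is, if always $\bigcap_{x\in Y}\sem x\subseteq\sem y$.

For a set $Y$ of positive elements and $a\in Y$ we abbreviate
\[
\Box Y:=\textstyle\bigwedge_{c\in Y}\Box c,\qquad \Diam_aY:=\Diam a\land\Box(Y\setminus\{a\}).
\]
The conclusions that the two modal rules of $\CK$ draw from the premise $Y\Ra b$ are collected in the one-step formula
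\[
T(Y\Ra b):=(\Box Y\to\Box b)\land\textstyle\bigwedge_{a\in Y}(\Diam_aY\to\Diam b).
\]
For a set $L$ of sequents we put $T(L):=\bigwedge_{\ell\in L}T(\ell)$.

Fix a system $\Sy=(X,\theta,\Omega)$. To remember where an element came from, we work with pairs. We give $(x,y)\in X\times X$ the sign of $y$, and let $\hth_x$ be $\theta_x$ with each $y$ replaced by $(x,y)$. For a partial sequent $s$ over $X$, let $\hth(s^+)$ be the conjunction of the $\hth_x$ with $x\in s$ positive. If $s$ has a negative element $y$, let $\hth(s^-):=\hth_y$. A \emph{link from $s$} is a partial sequent $\ell$ over $s\times X$. Its range $\ran(\ell)$ is a partial sequent over $X$, which is a sequent exactly when $\ell$ is. A \emph{trace} of an infinite word $\ell_0\ell_1\dots$ of subsets of $X\times X$ is a sequence $(x_i)_{i\ge m}$, for some $m$, with $(x_i,x_{i+1})\in\ell_i$ for all $i\ge m$.

\begin{definition}
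The \emph{proof game} of $\Sy$ is played by Prover and Refuter. At a sequent $s$ over $X$, Prover chooses a set $L$ of sequents over $s\times X$ such that
\[
T(L),\ \hth(s^+)\vdash_\IL\hth(s^-).
\]
Refuter then chooses $\ell\in L$, and the play continues at $\ran(\ell)$. A player who cannot move loses. Prover wins an infinite play if the word of chosen links has an odd trace, and Refuter wins it otherwise.
\end{definition}

A B\"uchi automaton can guess an odd trace, so the winning condition is $\omega$-regular. The game graph is finite. Hence one of the players has a winning strategy from each sequent, by the B\"uchi--Landweber theorem (see \cite{GTW02}).

Given a relation $\leadsto$ on a marking $Z$, and a world $w$, we define a marking of $X\times X$ by
\[
Z_w:=\{(u,(x,y))\mid(w,x)\leadsto(u,y)\}.
\]
Condition (C1) for $(w,x)$ then says that $w\Vdash_{Z_w}\hth_x$ if $x$ is positive, and $w\nVdash_{Z_w}\hth_x$ if $x$ is negative.

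\begin{lemma}\label{lem:local}
Let $(Z,\leadsto)$ be a certificate.
\begin{enumerate}
\item If $w$ realises $s$ under $Z$, then $w\Vdash_{Z_w}\hth(s^+)$. If moreover $s$ is a sequent, then $w\nVdash_{Z_w}\hth(s^-)$.
\item If $u$ realises a link $\ell$ under $Z_w$, then $u$ realises $\ran(\ell)$ under $Z$.
\item If $w_{i+1}$ realises $\ell_i$ under $Z_{w_i}$ for all $i$, then $\ell_0\ell_1\dots$ has no odd trace.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is (C1), and item 2 holds because $\leadsto$ is a relation on $Z$. In item 3, each trace $(x_i)$ gives a $\leadsto$-path $(w_i,x_i)$, which is even by (C2).
\end{proof}

\begin{theorem}\label{thm:game}
A sequent $s$ is valid in $\Sy$ if and only if Prover has a winning strategy from $s$.
\end{theorem}
\begin{proof}
By determinacy it is enough to show that $s$ is invalid if and only if Refuter has a winning strategy from $s$.

\smallskip\noindent\emph{From a countermodel to a strategy.}
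Take a model in which $s$ is realised, and a certificate on $Z=\Sol(\Sy)$. Refuter keeps a world $w$ that realises the current sequent. Suppose that Prover plays $L$. By Lemma~\ref{lem:local}(1) and the soundness of $\IL$, we have $w\nVdash_{Z_w}T(\ell)$ for some $\ell=(Y\Ra b)$ in $L$. By \eqref{eq:modal}, this implies $\bigcap_{a\in Y}V_{Z_w}(a)\not\subseteq V_{Z_w}(b)$. So some world $u$ realises $\ell$ under $Z_w$. Refuter plays $\ell$ and continues with $u$. He wins by Lemma~\ref{lem:local}(2) and~(3).

\smallskip\noindent\emph{From a strategy to a countermodel.}
Fix a winning strategy for Refuter. We build a tree whose nodes $h$ are finite plays that follow this strategy and end in a sequent $s_h$. The root is the play consisting of $s$ alone. Let $C_h$ be the set of links with which the strategy answers some legal move at $h$. For each $\ell\in C_h$ fix one such move, and let the child $h\ell$ be the resulting extension of $h$.

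Let $L_h$ be the set of all sequents over $s_h\times X$ that are not in $C_h$. This is not a legal move at $h$, since the answer to it would lie in both $L_h$ and $C_h$. By the Kripke completeness of $\IL$ there is an intuitionistic Kripke model $K_h$ whose root $k_h$ forces $T(L_h)$ and $\hth(s_h^+)$, but not $\hth(s_h^-)$. In $K_h$ the modal atoms are ordinary variables. Let $a$ range over the positive and $b$ over the negative elements of $s_h\times X$. For $k\in K_h$ put $Y_k=\{a\mid k\Vdash\Box a\}$. Since $k\Vdash T(L_h)$, we have:
\begin{itemize}
\item if $k\nVdash\Box b$, then $(Y_k\Ra b)\in C_h$;
\item if $k\Vdash\Diam a$ and $k\nVdash\Diam b$, then $(Y_k\cup\{a\}\Ra b)\in C_h$.
\end{itemize}

Our model has a single fallible world $f$, with $fRf$. Its other worlds are the triples $(h,k,\xi)$, where $k\in K_h$ and $\xi$ is either a symbol $*$ or some $b$ with $k\nVdash\Diam b$. The order consists of $f\le f$ and of $(h,k,\xi)\le(h,k',\xi')$ for $k\le k'$ in $K_h$. A variable $p\in\Prop$ holds at $f$, and holds at $(h,k,\xi)$ exactly when $k\Vdash p$. Writing $r_h=(h,k_h,*)$, we put
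\begin{align*}
R[(h,k,*)]&=\{f\}\cup\{r_{h\ell}\mid\ell=(Y_k\Ra b)\text{ for some }b\text{ with }k\nVdash\Box b\},\\
R[(h,k,b)]&=\{r_{h\ell}\mid\ell=(Y_k\cup\{a\}\Ra b)\text{ for some }a\text{ with }k\Vdash\Diam a\}.
\end{align*}
Let $Z=\{(r_h,x)\mid x\in s_h\}$, and let $(r_h,x)\leadsto(r_{h\ell},y)$ whenever $\ell\in C_h$ and $(x,y)\in\ell$. We show that this is a certificate. Then $Z\subseteq\Sol(\Sy)$ by Proposition~\ref{prop:cert}, so $s$ is invalid.

An infinite $\leadsto$-path gives a trace of a play won by Refuter, so (C2) holds. For (C1), fix $h$ and a world $v=(h,k,\xi)$, and evaluate at $v$ under $Z_{r_h}$. Note that $r_{h\ell}\in V_{Z_{r_h}}(a)$ if $a\in\ell$, and $r_{h\ell}\notin V_{Z_{r_h}}(b)$ if $b\in\ell$.
\begin{itemize}
\item Let $k\Vdash\Box a$. Then $a\in Y_{k'}$ for all $k'\ge k$. So each successor of a world above $v$ is $f$ or some $r_{h\ell}$ with $a\in\ell$. Hence $v\Vdash\Box a$.
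\item Let $k\Vdash\Diam a$. Each world above $v$ has a successor that is $f$ or some $r_{h\ell}$ with $a\in\ell$. Hence $v\Vdash\Diam a$.
\item Let $k\nVdash\Box b$. The world $(h,k,*)\ge v$ has a successor $r_{h\ell}$ with $b\in\ell$. Hence $v\nVdash\Box b$.
\item Let $k\nVdash\Diam b$. Every successor of $(h,k,b)\ge v$ is some $r_{h\ell}$ with $b\in\ell$. Hence $v\nVdash\Diam b$.
\end{itemize}
The projection $(h,k,\xi)\mapsto k$ maps the worlds above $v$ onto the worlds above $k$. A simultaneous induction on one-step formulas $\chi$ over $s_h\times X$ now shows that $k\Vdash\chi$ implies $v\Vdash\chi$ if $\chi$ has sign $+$, and that $k\nVdash\chi$ implies $v\nVdash\chi$ if $\chi$ has sign $-$. Taking $v=r_h$ and $\chi=\hth_x$ for $x\in s_h$ gives (C1).
\end{proof}

\section{Uniform interpolation}

We first state the property that we prove for all three logics. It is Kurahashi's notion \cite{Kur20}, with both quantifiers required.

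\begin{definition}\label{def:ULIP}
A logic $L$ has the \emph{uniform Lyndon interpolation property} if each formula $\phi$ and finite set $P$ of literals admit formulas $\exists P\phi$ and $\forall P\phi$, in the language of $L$, such that:
\begin{enumerate}
\item \emph{$P$-freeness:} $\Lit(\exists P\phi)$ and $\Lit(\forall P\phi)$ are contained in $\Lit(\phi)\setminus P$;
\item \emph{implication:} $\phi\vdash_L\exists P\phi$ and $\forall P\phi\vdash_L\phi$;
\item \emph{uniformity:} if $\psi$ is $P$-free, then $\phi\vdash_L\psi$ implies $\exists P\phi\vdash_L\psi$, and $\psi\vdash_L\phi$ implies $\psi\vdash_L\forall P\phi$.
\end{enumerate}
\end{definition}

\begin{remark}
The case $P=\{p^+,p^-\}$ is uniform interpolation. If $\phi\vdash_L\psi$ and $P=\Lit(\phi)\setminus\Lit(\psi)$, then $\exists P\phi$ is a Lyndon interpolant, and so a Craig interpolant, of $\phi$ and $\psi$.
\end{remark}

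\subsection{Uniform interpolation for $\PLL$}

In this subsection $\vdash$ means $\vdash_\PLL$. Fix $P$ and a \emph{closed pair} $(\Sigma^l,\Sigma^r)$ of finite sets of formulas. Closure means the following. If one of the sets contains $\alpha\land\beta$, $\alpha\lor\beta$ or $\lax\alpha$, then it contains the immediate subformulas. If it contains $\alpha\to\beta$, then it contains $\beta$ and the other set contains $\alpha$. Let $n=|\Sigma^r|$ and
\[
\Lambda=\{q^+\mid q\in\Prop\cap\Sigma^l\}\cup\{q^-\mid q\in\Prop\cap\Sigma^r\}.
\]
For $\Gamma\subseteq\Sigma^l$ and $\delta\in\Sigma^r$ we construct formulas $\Ei(\Gamma)$ and $\Ai(\Gamma\Ra\delta)$, and abbreviate
\[
\Bi(\Gamma\Ra\delta):=\Ei(\Gamma)\to\Ai(\Gamma\Ra\delta).
\]
A premise with a larger antecedent becomes a recursive call. A premise $\Gamma\Ra\gamma$ with the same antecedent becomes an \emph{unknown} $z_\gamma$.

\begin{figure}[t]
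\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|@{\ }l@{\ }|@{\ \ }l@{\ \ }|@{\ \ }l@{\ \ }|}
\hline
 & Condition & $\mathcal E(\Gamma)$ contains\\
\hline
(E0) & $\bot\in\Gamma$ & $\bot$\\
(E1) & $q\in\Gamma$ and $q^+\notin P$ & $q$\\
(E2) & $\alpha\land\beta\in\Gamma$ and $\{\alpha,\beta\}\not\subseteq\Gamma$ & $\Ei(\Gamma,\alpha,\beta)$\\
(E3) & $\alpha\lor\beta\in\Gamma$ and $\alpha,\beta\notin\Gamma$ & $\Ei(\Gamma,\alpha)\lor\Ei(\Gamma,\beta)$\\
(E4) & $\alpha\to\beta\in\Gamma$ and $\beta\notin\Gamma$ & $\Ai(\Gamma\Ra\alpha)\to\Ei(\Gamma,\beta)$\\
(E5) & $\lax\alpha\in\Gamma$ and $\alpha\notin\Gamma$ & $\lax\Ei(\Gamma,\alpha)$\\
\hline\hline
 & Condition & $\mathcal A(\Gamma\Ra\delta)$ contains\\
\hline
(A0) & $\delta=q\in\Gamma$ & $\top$\\
(A1) & $\delta=q$ and $q^-\notin P$ & $q$\\
(A2) & as in (E2) & $\Bi(\Gamma,\alpha,\beta\Ra\delta)$\\
(A3) & as in (E3) & $\Bi(\Gamma,\alpha\Ra\delta)\land\Bi(\Gamma,\beta\Ra\delta)$\\
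(A4) & as in (E4) & $z_\alpha\land\Bi(\Gamma,\beta\Ra\delta)$\\
(A5) & as in (E5), and $\delta=\lax\beta$ & $\Bi(\Gamma,\alpha\Ra\delta)$\\
(A6) & $\delta=\alpha\land\beta$ & $z_\alpha\land z_\beta$\\
(A7) & $\delta=\alpha\lor\beta$ & $z_\alpha\lor z_\beta$\\
(A8) & $\delta=\alpha\to\beta$ and $\alpha\notin\Gamma$ & $\Bi(\Gamma,\alpha\Ra\beta)$\\
(A9) & $\delta=\alpha\to\beta$ and $\alpha\in\Gamma$ & $z_\beta$\\
(A10) & $\delta=\lax\alpha$ & $z_\alpha$\\
\hline
\end{tabular}
\caption{The construction for $\PLL$, where $q$ ranges over $\Prop$.}
\label{fig:PLL}
\end{figure}

\begin{definition}\label{def:EA}
We use recursion on $|\Sigma^l\setminus\Gamma|$, with the sets $\mathcal E(\Gamma)$ and $\mathcal A(\Gamma\Ra\delta)$ of Figure~\ref{fig:PLL}. Given $\Gamma$, put
\[
F_\delta:=\begin{cases}\lax\bigvee\mathcal A(\Gamma\Ra\delta)&\text{if $\delta$ has the form $\lax\beta$,}\\ \bigvee\mathcal A(\Gamma\Ra\delta)&\text{otherwise.}\end{cases}
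\]
Let $A^0_\delta:=\bot$, and let $A^{k+1}_\delta$ be $F_\delta$ with each $z_\gamma$ replaced by $A^k_\gamma$. We define first $\Ai(\Gamma\Ra\delta):=A^{2n}_\delta$ for all $\delta\in\Sigma^r$, and then $\Ei(\Gamma):=\bigwedge\mathcal E(\Gamma)$.
\end{definition}

The recursion is well founded, since the rows (A0)--(A10) call $\Bi$ only on proper supersets of $\Gamma$.

The modal part of the construction comes from splitting $(\lax\mathrm L)$, a rule that involves both a principal formula and the succedent. Row (A5) is its full application. Row (E5) is the partial application in which the succedent is hidden. The outer $\lax$ in $F_\delta$ is the partial application in which the principal formula is hidden. The last two correspond to the rows $(\mathsf E_p^{\CK}11)$ and $(\mathsf A_p^{\CK}18)$ of \cite{GS26}.

Unknowns occur only under $\land$, $\lor$ and $\lax$. This is what allows the next lemma to take the place of termination.

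\begin{lemma}\label{lem:stab}
For all $\Gamma$ and $\delta$, the formulas $A^{2n+1}_\delta$ and $A^{2n}_\delta$ are equivalent. Consequently, each member of $\mathcal A(\Gamma\Ra\delta)$, with $\Ai(\Gamma\Ra\gamma)$ substituted for every $z_\gamma$, implies $\Ai(\Gamma\Ra\delta)$.
\end{lemma}
\begin{proof}
We begin with an observation. Let $D$ be a bounded distributive lattice, let $g\colon D^m\to D^m$ be given by lattice terms with parameters, and let $\mathbf a\le g(\mathbf a)$. Then $g^{m+1}(\mathbf a)=g^m(\mathbf a)$. Indeed, a homomorphism $D\to\{0,1\}$ sends the sequence $g^k(\mathbf a)$ to an increasing iteration of a map on $\{0,1\}^m$. Such an iteration is constant after $m$ steps, and these homomorphisms separate the elements of $D$.

Let $H$ be the Lindenbaum algebra of $\PLL$. The tuples $A^k=(A^k_\delta)_\delta$ increase in $H^n$, because each $F_\delta$ is monotone. Write $a\approx b$ if $\lax a=\lax b$. By \eqref{eq:lax}, $\approx$ is a lattice congruence and $\lax a\approx a$. So in the lattice $H/{\approx}$ the outer $\lax$ of $F_\delta$ disappears, and the observation applies. It shows that $\lax A^k_\delta$ is the same element of $H$ for all $k\ge n$. If $\delta$ has the form $\lax\beta$, then $A^k_\delta=\lax A^k_\delta$ in $H$ for $k\ge1$. These components are therefore constant from stage $n$ on. Regard them as parameters, and apply the observation in $H$ to the remaining components, starting from stage $n$. They are constant from stage $2n$ on.

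For the second claim, each such member implies $A^{2n+1}_\delta$, using $\chi\to\lax\chi$ if $\delta$ has the form $\lax\beta$.
\end{proof}

\begin{theorem}\label{thm:PLL}
Let $\Gamma\subseteq\Sigma^l$ and $\delta\in\Sigma^r$.
\begin{enumerate}
\item \emph{$P$-freeness:} $\Lit(\Ei(\Gamma))\subseteq\Lambda\setminus P$ and $\Lit(\Ai(\Gamma\Ra\delta))\subseteq\ov{\Lambda\setminus P}$.
\item \emph{Implication:} \textup{(a)} $\Gamma\vdash\Ei(\Gamma)$, and \textup{(b)} $\Gamma,\Ai(\Gamma\Ra\delta)\vdash\delta$.
\item \emph{Uniformity:} let $\Pi$ be a finite set of $\ov P$-free formulas.
\begin{enumerate}
\item If $\psi$ is $P$-free and $\Pi,\Gamma\vdash\psi$, then $\Pi,\Ei(\Gamma)\vdash\psi$.
\item If $\Pi,\Gamma\vdash\delta$, then $\Pi,\Ei(\Gamma)\vdash\Ai(\Gamma\Ra\delta)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
For \emph{$P$-freeness}, variables are introduced only by (E1) and (A1), which respect the stated bounds. The only implications introduced have the shape $\Ai\to\Ei$ inside $\Ei$, and $\Ei\to\Ai$ inside $\Ai$. So the bounds propagate through the recursion.

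We prove \emph{implication} by induction on $|\Sigma^l\setminus\Gamma|$. For $\Gamma'\supsetneq\Gamma$ the induction hypothesis gives $\Gamma'\vdash\Ei(\Gamma')$ and $\Gamma',\Bi(\Gamma'\Ra\gamma)\vdash\gamma$ for all $\gamma\in\Sigma^r$. For (b) we show $\Gamma,A^k_\delta\vdash\delta$ for all $\delta$, by an inner induction on $k$. The case $k=0$ is trivial. Let $\chi$ be a member of $\mathcal A(\Gamma\Ra\delta)$ with $A^k_\gamma$ substituted for each $z_\gamma$. Then $\Gamma,\chi\vdash\delta$. For (A0) and (A1) this is clear. For the other rows, the two induction hypotheses give the premises of the corresponding rule of $\GLL$. For instance, in (A4) they give $\Gamma,\chi\vdash\alpha$ and $\Gamma,\beta,\chi\vdash\delta$, and in (A5) they give $\Gamma,\alpha,\chi\vdash\lax\beta$. So $\Gamma$ and the disjunction of all these $\chi$ imply $\delta$. If $\delta$ has the form $\lax\beta$, then $(\lax\mathrm L)$ lets us put $\lax$ in front of this disjunction. Hence $\Gamma,A^{k+1}_\delta\vdash\delta$.

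For (a) we derive each conjunct. Rows (E0)--(E3) are immediate. In (E4) we have $\Gamma,\Ai(\Gamma\Ra\alpha)\vdash\alpha$ by (b), so these assumptions give $\beta$ and then $\Ei(\Gamma,\beta)$. In (E5) we apply $(\lax\mathrm R)$ and $(\lax\mathrm L)$ to $\Gamma,\alpha\vdash\Ei(\Gamma,\alpha)$.

For \emph{uniformity} we use Theorem~\ref{thm:GLL}. We prove (a) and (b) together, for all $\Pi$ and $\Gamma$, by induction on the height of a $\GLL$-derivation with antecedent $\Pi\cup\Gamma$. The conclusion of (b) can also be written as $\Pi\vdash\Bi(\Gamma\Ra\delta)$. We use the rows (A0)--(A10) through Lemma~\ref{lem:stab}, and distinguish cases by the last rule.

\smallskip\noindent\emph{Case $(\bot\mathrm L)$ or $(\mathrm{Id})$.}
If $\bot\in\Pi$ there is nothing to prove, and if $\bot\in\Gamma$ we use (E0). Let the succedent be a variable $q$ from the antecedent. If $q\in\Pi$, then (a) is trivial, and (b) follows from (A1) because $q^+\notin\ov P$. If $q\in\Gamma$, then (a) follows from (E1) because $q$ is $P$-free, and (b) follows from (A0).

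\smallskip\noindent\emph{Case of a left rule with principal formula in $\Pi$.}
The new antecedent formulas are $\ov P$-free, and we add them to $\Pi$. The left premise of $({\to}\mathrm L)$ has a $P$-free succedent, so (a) applies to it. To all other premises we apply the part of the induction hypothesis that we are proving. We then apply the same rule again. For $(\lax\mathrm L)$ in part (b) this is possible because $\delta$ begins with $\lax$, and hence so does $\Ai(\Gamma\Ra\delta)$.

\smallskip\noindent\emph{Case of a left rule with principal formula in $\Gamma$.}
If the condition of the corresponding row among (E2)--(E5) fails, then one premise equals the conclusion and the induction hypothesis applies directly. Otherwise we add the new formulas to $\Gamma$.
\begin{itemize}
\item For $(\land\mathrm L)$, the hypothesis gives $\Pi,\Ei(\Gamma,\alpha,\beta)\vdash\psi$ in (a) and $\Pi\vdash\Bi(\Gamma,\alpha,\beta\Ra\delta)$ in (b). Use (E2) and (A2). The rule $(\lor\mathrm L)$ is handled in the same way by (E3) and (A3).
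\item For $({\to}\mathrm L)$, part (b) for the left premise gives $\Pi,\Ei(\Gamma)\vdash\Ai(\Gamma\Ra\alpha)$. In (a), row (E4) then gives $\Pi,\Ei(\Gamma)\vdash\Ei(\Gamma,\beta)$, and the right premise gives $\Pi,\Ei(\Gamma,\beta)\vdash\psi$. In (b), the right premise gives $\Pi\vdash\Bi(\Gamma,\beta\Ra\delta)$, and we use (A4).
\item For $(\lax\mathrm L)$, in (a) we have $\Pi,\Ei(\Gamma,\alpha)\vdash\psi$, where $\psi$ begins with $\lax$. Hence $\Pi,\lax\Ei(\Gamma,\alpha)\vdash\psi$, and we use (E5). In (b) we have $\Pi\vdash\Bi(\Gamma,\alpha\Ra\delta)$, and we use (A5).
\end{itemize}

\noindent\emph{Case of a right rule.}
In (a) we apply the induction hypothesis and the same rule. For $({\to}\mathrm R)$ the antecedent of $\psi$ is $\ov P$-free, so it can be added to $\Pi$. In (b), the rules $(\land\mathrm R)$, $(\lor\mathrm R_i)$ and $(\lax\mathrm R)$ are covered by (A6), (A7) and (A10). Let $\delta=\alpha\to\beta$. The premise gives $\Pi\vdash\Bi(\Gamma,\alpha\Ra\beta)$. If $\alpha\notin\Gamma$ we use (A8). If $\alpha\in\Gamma$, this says $\Pi,\Ei(\Gamma)\vdash\Ai(\Gamma\Ra\beta)$, and we use (A9).
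\end{proof}

\begin{corollary}\label{cor:PLL}
The logic $\PLL$ has the uniform Lyndon interpolation property. If $\phi$ has $m$ subformulas, then its interpolants can be chosen with $O(m^32^m)$ distinct subformulas.
\end{corollary}
\begin{proof}
For the least closed pair with $\phi\in\Sigma^l$ we have $\Lambda=\Lit(\phi)$, and we put $\exists P\phi:=\Ei(\{\phi\})$. For the least closed pair with $\phi\in\Sigma^r$ we have $\Lambda=\ov{\Lit(\phi)}$. We run the construction for this pair with $\ov P$ in place of $P$, and put $\forall P\phi:=\Ai(\emptyset\Ra\phi)$. Since $\Ei(\emptyset)=\top$, Theorem~\ref{thm:PLL} gives all the required properties. There are at most $2^m$ sets $\Gamma$. Each contributes $O(m^2)$ formulas $A^k_\delta$ with $O(m)$ disjuncts, and one formula $\Ei(\Gamma)$ with $O(m)$ conjuncts.
\end{proof}

\begin{remark}\label{rem:IL}
If $\phi$ does not contain $\lax$, then neither do its interpolants. As $\PLL$ is conservative over $\IL$, we recover the known uniform Lyndon interpolation property of $\IL$ (see \cite{Pit92,Kur24}). We use it in the next subsection.
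\end{remark}

\begin{remark}
Li's counterexample for $\mathsf{IEL}^-$ \cite{Li26} is the conjunction of $\Gamma=\{q\to p,\ \lax p\to p,\ p\to r\}$, with $p$ to be eliminated. In our construction $z_p$ and $z_{\lax p}$ depend on each other, and both have the least solution $\lax q$. Row (E4) then yields the conjunct $\lax q\to r$. Without $\lax\lax q\to\lax q$, the iterates $\lax^kq$ would never stabilise.
\end{remark}

\subsection{Uniform interpolation for $\mCK$}

Fix a system $\Sy=(X,\theta,\Omega)$ and a finite set $P$ of literals over $\Prop$. We construct a system $\Sy^P$ in which a single element stands for a whole partial sequent of $\Sy$. The construction has a global ingredient, which deals with traces, and a local one, which deals with one modal step.

The global ingredient is the one used in the simulation theorem for classical $\mu$-automata \cite{JW95}. The words of subsets of $X\times X$ that have no odd trace form an $\omega$-regular language. This language is recognised by a deterministic parity automaton (see \cite{GTW02}). We write $D$ for its set of states, $d\cdot\ell$ for its transitions and $\Omega(d)$ for the rank of a state. A run is accepting if it is even. We assume that all states are reachable. Having an odd trace does not depend on finite prefixes, so the automaton accepts the same language from every state.

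For the local ingredient, let $s$ be a partial sequent over $X$. For each link $\ell$ from $s$ we take a fresh element $e_\ell$, which is negative if $\ell$ is a sequent and positive otherwise. Let $H_s$ be the conjunction of all clauses in Figure~\ref{fig:Horn}. These are the modal rows of \cite{GS26}, with the recursive call replaced by the name $e_\ell$. In $H_s$ the atoms of positive $e_\ell$ occur only positively, and those of negative $e_\ell$ only negatively.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|@{\ }l@{\ }|@{\ \ }l@{\ \ }|@{\ \ }l@{\ \ }|}
\hline
 & Clause & Row in \cite{GS26}\\
\hline
(H1) & $\Box Y\to\Box e_Y$ & $(\mathsf E_p^{\CK}9)$\\
(H2) & $\Diam_aY\to\Diam e_Y$ & $(\mathsf E_p^{\CK}11)$\\
(H3) & $\Box Y\land\Box e_{Y\Ra b}\to\Box b$ & $(\mathsf A_p^{\CK}14)$\\
(H4) & $\Box Y\land\Diam e_{Y\Ra b}\to\Diam b$ & $(\mathsf A_p^{\CK}18)$\\
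(H5) & $\Diam_aY\land\Box e_{Y\Ra b}\to\Diam b$ & $(\mathsf A_p^{\CK}16)$\\
\hline
\end{tabular}
\caption{The clauses of $H_s$. Here $Y$ ranges over the sets of positive elements of $s\times X$, $a$ over $Y$, and $b$ over the negative elements of $s\times X$.}
\label{fig:Horn}
\end{figure}

\begin{definition}\label{def:SP}
Let $P_s$ consist of $P$ and of both literals of every modal atom over $s\times X$. Using the quantifiers of $\IL$ from Remark~\ref{rem:IL}, put
\[
\chi_s:=\begin{cases}
\forall\ov{P_s}\,\bigl(H_s\land\hth(s^+)\to\hth(s^-)\bigr)&\text{if $s$ is a sequent,}\\
\exists P_s\,\bigl(H_s\land\hth(s^+)\bigr)&\text{otherwise.}
\end{cases}
\]
The elements of $\Sy^P$ are the pairs $[s,d]$ of a partial sequent $s$ over $X$ and a state $d\in D$. The element $[s,d]$ is negative if $s$ is a sequent and positive otherwise. Its rank is $\Omega(d)$. Its formula $\theta_{[s,d]}$ is $\chi_s$ with each $e_\ell$ replaced by $[\ran(\ell),d\cdot\ell]$.
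\end{definition}

The only modal atoms left in $\chi_s$ are those of the $e_\ell$. Because the quantifiers respect polarities, $\chi_s$ has sign $-$ in the first case and sign $+$ in the second. So $\Sy^P$ is a system. This is why we need the Lyndon property of $\IL$ even to obtain plain uniform interpolation for $\mCK$.

The next lemma says that the five clauses cover every way of splitting a modal rule.

\begin{lemma}\label{lem:split}
Let $\ell$ be a link from $s$, and let $\ell'$ be a partial sequent over a signed set disjoint from those used in $H_s$. If $\ell'\cup\ell$ is a sequent, then
\[
H_s,\ T(\ell'\cup\{e_\ell\})\vdash_\IL T(\ell'\cup\ell).
\]
\end{lemma}
\begin{proof}
\emph{Case $\ell=Y$ and $\ell'=(Y'\Ra b)$.} The conjuncts of $T(\ell'\cup\ell)$ are equivalent to
\[
\Box Y'\land\Box Y\to\Box b,\qquad \Diam_{a'}Y'\land\Box Y\to\Diam b,\qquad \Box Y'\land\Diam_aY\to\Diam b,
\]
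for $a'\in Y'$ and $a\in Y$. They follow by (H1), (H1) and (H2), respectively, from the following conjuncts of $T(\ell'\cup\{e_\ell\})$:
\[
\Box Y'\land\Box e_\ell\to\Box b,\qquad \Diam_{a'}Y'\land\Box e_\ell\to\Diam b,\qquad \Box Y'\land\Diam e_\ell\to\Diam b.
\]
\emph{Case $\ell=(Y\Ra b)$ and $\ell'=Y'$.} The conjuncts of $T(\ell'\cup\ell)$ have the same three forms. They now follow by (H3), (H4) and (H5), respectively, from
\[
\Box Y'\to\Box e_\ell,\qquad \Diam_{a'}Y'\to\Diam e_\ell,\qquad \Box Y'\to\Box e_\ell,
\]
which are conjuncts of $T(Y'\Ra e_\ell)$.
\end{proof}

\begin{theorem}\label{thm:mu}
Let $s$ be a partial sequent over $X$, and let $d\in D$.
\begin{enumerate}
\item \emph{$P$-freeness:} $\Lit(\Sy^P)\subseteq\Lit(\Sy)\setminus P$.
\item \emph{Implication:} in every model, if $w$ realises $s$ under $\Sol(\Sy)$, then $(w,[s,d])\in\Sol(\Sy^P)$.
\item \emph{Uniformity:} let $\Sy'$ be a system on a disjoint set $X'$ with $\Lit(\Sy')\cap\ov P=\emptyset$, and let $s'\subseteq X'$. If $s'\cup s$ is a valid sequent in $\Sy'\uplus\Sy$, then $s'\cup\{[s,d]\}$ is a valid sequent in $\Sy'\uplus\Sy^P$.
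\end{enumerate}
\end{theorem}
\begin{proof}
For \emph{$P$-freeness}, note that $H_s$ contains no variable from $\Prop$. So the literals of $\chi_s$ over $\Prop$ lie in $\ov{\Lit(\Sy)}\setminus\ov P$ if $s$ is a sequent, and in $\Lit(\Sy)\setminus P$ otherwise.

For \emph{implication}, take a certificate on $Z=\Sol(\Sy)$. Let $Z^*$ be the set of all $(w,[s,d])$ such that $w$ realises $s$ under $Z$. For such a pair put
\[
(w,[s,d])\leadsto^*(u,[\ran(\ell),d\cdot\ell])
\]
whenever $\ell$ is a link from $s$ that $u$ realises under $Z_w$. By Lemma~\ref{lem:local}(2), this is a relation on $Z^*$. By Proposition~\ref{prop:cert}, it suffices to show that it is a certificate for $\Sy^P$.

For (C1), fix $(w,[s,d])\in Z^*$. Extend $Z_w$ to a marking $Z'$ by adding $(u,e_\ell)$ whenever $u$ realises the link $\ell$ from $s$ under $Z_w$. Then
\[
V_{Z'}(e_Y)=\textstyle\bigcap_{a\in Y}V_{Z'}(a)
\qquad\text{and}\qquad
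V_{Z'}(e_Y)\cap V_{Z'}(e_{Y\Ra b})\subseteq V_{Z'}(b).
\]
By \eqref{eq:modal}, all clauses of $H_s$ hold everywhere under $Z'$. Now use Lemma~\ref{lem:local}(1) and the implication property of the quantifiers of $\IL$. They give $w\nVdash_{Z'}\chi_s$ if $s$ is a sequent, and $w\Vdash_{Z'}\chi_s$ otherwise. Whenever $(u,e_\ell)\in Z'$, the pair $(u,[\ran(\ell),d\cdot\ell])$ is a $\leadsto^*$-successor of $(w,[s,d])$. Enlarging a marking preserves the truth of formulas of sign $+$ and the falsity of formulas of sign $-$. So (C1) follows.

For (C2), take an infinite path $(w_i,[s_i,d_i])$ and choose a witnessing link $\ell_i$ for each step. By Lemma~\ref{lem:local}(3), the word $\ell_0\ell_1\dots$ has no odd trace. So the run $d_0d_1\dots$ on this word is accepting, and the path is even.

For \emph{uniformity}, Theorem~\ref{thm:game} gives Prover a winning strategy from $s'\cup s$ in the game of $\Sy'\uplus\Sy$, which we call the old game. We describe a winning strategy for her from $s'\cup\{[s,d]\}$ in the game of $\Sy'\uplus\Sy^P$, the new game. She maintains an auxiliary play of the old game that follows her old strategy. The invariant is that the auxiliary play is at $t'\cup t$ when the new play is at $t'\cup\{[t,c]\}$, where $t'\subseteq X'$, $t\subseteq X$ and $c\in D$.

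\smallskip\noindent\emph{One round.}
The old strategy provides a set $L$ with
\begin{equation}\label{eq:old}
T(L),\ \hth(t'^+),\ \hth(t^+)\vdash_\IL\hth((t'\cup t)^-).
\end{equation}
Call a pair \emph{mixed} if it lies in $t'\times X$ or in $t\times X'$. The atoms of mixed pairs occur in \eqref{eq:old} only inside $T(L)$. Substitute $\bot$ for the atoms of positive mixed pairs and $\top$ for those of negative ones. This makes $T(m)$ provable for each $m\in L$ that contains a mixed pair. So we may discard these members of $L$, and \eqref{eq:old} still holds.

Each remaining member has the form $\ell'\cup\ell$, with $\ell'\subseteq t'\times X'$ and $\ell\subseteq t\times X$. Let $L^*$ be the set of the corresponding sequents $\ell'\cup\{e_\ell\}$, and let $\rho:=T(L^*)\land\hth(t'^+)$. By Lemma~\ref{lem:split} and \eqref{eq:old},
\[
\rho,\ H_t\land\hth(t^+)\vdash_\IL\hth((t'\cup t)^-).
\]
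The formula $\rho$ contains no modal atom over $t\times X$, and its literals over $\Prop$ lie in $\Lit(\Sy')$. So $\rho$ is $\ov{P_t}$-free. We apply the uniformity property of the quantifiers of $\IL$ in one of two ways.
\begin{itemize}
\item If the negative element lies in $t$, we obtain $\rho\vdash_\IL\chi_t$.
\item If it lies in $t'$, then $\rho\to\hth(t'^-)$ is a $P_t$-free consequence of $H_t\land\hth(t^+)$. We obtain $\rho,\chi_t\vdash_\IL\hth(t'^-)$.
\end{itemize}
Now replace each $e_\ell$ by the pair $([t,c],[\ran(\ell),c\cdot\ell])$. This substitution preserves derivability and turns $\chi_t$ into $\hth_{[t,c]}$. In both cases it therefore turns $L^*$ into a legal move of the new game, and Prover plays that move.

Refuter's answer comes from some $\ell'\cup\ell\in L$. Prover picks one such member and uses it as Refuter's answer in the auxiliary play. The two plays are then at $\ran(\ell')\cup\ran(\ell)$ and $\ran(\ell')\cup\{[\ran(\ell),c\cdot\ell]\}$, so the invariant is restored.

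\smallskip\noindent\emph{The strategy is winning.}
Prover can always move, so consider an infinite play. Let $[t_i,c_i]$ be its successive elements of $\Sy^P$, and let $\ell'_i\cup\ell_i$ be the links of the auxiliary play. The auxiliary play has an odd trace. There are no mixed pairs, so this trace lies entirely in $X'$ or entirely in $X$. In the first case it is also a trace of the new play. In the second case the automaton rejects $\ell_0\ell_1\dots$, so its run $c_0c_1\dots$ is odd. Then $[t_0,c_0],[t_1,c_1],\dots$ is an odd trace of the new play. So Prover wins, and Theorem~\ref{thm:game} gives the validity of $s'\cup\{[s,d]\}$.
\end{proof}

\begin{corollary}\label{cor:mCK}
The logic $\mCK$ has the uniform Lyndon interpolation property, and its interpolants are computable.
\end{corollary}
\begin{proof}
We use Lemma~\ref{lem:trans} throughout. Take a system $\Sy$ with $\Lit(\Sy)\subseteq\Lit(\phi)$ and a positive $x$ that defines $\phi$. For any state $d$, let $\exists P\phi$ be a formula that defines the positive element $[\{x\},d]$ of $\Sy^P$. Items 1 and 2 of Theorem~\ref{thm:mu} give $P$-freeness and implication. Let $\psi$ be a $P$-free consequence of $\phi$. It is defined by a negative element $x'$ of a system $\Sy'$ with $\Lit(\Sy')\subseteq\ov{\Lit(\psi)}$, and this set is disjoint from $\ov P$. The sequent $x\Ra x'$ is valid. By item 3, so is $[\{x\},d]\Ra x'$, which means $\exists P\phi\vdash_{\mCK}\psi$.

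For $\forall P\phi$, take $\Sy$ with $\Lit(\Sy)\subseteq\ov{\Lit(\phi)}$ and a negative $x$ that defines $\phi$. Let $\forall P\phi$ define the negative element $[\{x\},d]$ of $\Sy^{\ov P}$. By item 1, its literals lie in $\Lit(\phi)\setminus P$. By item 2, it fails wherever $\phi$ fails. A $P$-free $\psi$ that implies $\phi$ is defined by a positive element $x'$ of a system with no literal from $P$. Item 3, applied with $\ov P$ to the valid sequent $x'\Ra x$, gives $\psi\vdash_{\mCK}\forall P\phi$.

All steps of the construction are effective. In particular, the index in Ruitenburg's theorem can be found because $\IL$ is decidable.
\end{proof}

\subsection{Uniform interpolation for $\mWK$}

No new construction is needed for $\mWK$, because a fixed point can impose the axiom $\neg\Diam\bot$ on all reachable worlds. Let
\[
N:=\nu p.(\neg\Diam\bot\land\Box p),
\]
and note that $\Lit(N)=\emptyset$.

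\begin{lemma}\label{lem:N}
$\vdash_{\mWK}\phi$ if and only if $N\vdash_{\mCK}\phi$.
\end{lemma}
\begin{proof}
The formula $N$ holds everywhere in a model without fallible worlds, which gives the direction from right to left. Conversely, suppose that $w\in\sem N\setminus\sem\phi$ in a model $M$. The set $\sem N$ is closed under $\le$ and $R$. Let $W'=\sem N\setminus W^\bot$, so that $w\in W'$. No $v\in W'$ satisfies $\Diam\bot$, so we can choose a world $v^*\ge v$ that has no fallible successor. We take $v^*=v$ whenever possible. Fallible worlds have fallible successors, so $v^*\in W'$. Let $M'$ be the model on $W'$ without fallible worlds, with the restricted order and valuation, and with
\[
R'[v]=(R[v]\cup R[v^*])\cap W'.
\]
The map $U\mapsto U\cap W'$ from $\mathrm{Up}(M)$ to $\mathrm{Up}(M')$ preserves implication and arbitrary meets and joins. It commutes with $\Box$, since from $v\in W'$ the same non-fallible worlds are reached by $\le$ followed by $R$ as by $\le$ followed by $R'$.

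It also commutes with $\Diam$. Let $v\in W'$. If $v\in\Diam U$ in $M$ and $v\le u\in W'$, then $R[u^*]$ meets $U$ and is contained in $R'[u]$. Conversely, let $v\in\Diam(U\cap W')$ in $M'$, and let $u\ge v$ in $M$. If $u$ has a fallible successor, then that successor lies in $U$. Otherwise $u\in W'$ and $R[u]=R'[u]$, which meets $U$.

A map that preserves all meets and joins carries the least and greatest fixed points of an operator to those of any operator with which it commutes. Induction on formulas therefore shows that truth sets in $M'$ are the restrictions of those in $M$. Hence $\phi$ fails at $w$ in $M'$.
\end{proof}

\begin{corollary}
The logic $\mWK$ has the uniform Lyndon interpolation property, with the same interpolants as $\mCK$.
\end{corollary}
\begin{proof}
Only uniformity needs an argument. Let $\psi$ be $P$-free. If $\phi\vdash_{\mWK}\psi$, then $\phi\vdash_{\mCK}N\to\psi$ by Lemma~\ref{lem:N}. The formula $N\to\psi$ is $P$-free, so $\exists P\phi\vdash_{\mCK}N\to\psi$, and hence $\exists P\phi\vdash_{\mWK}\psi$. For $\forall P\phi$, argue in the same way with the $P$-free formula $N\land\psi$.
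\end{proof}

\section{Conclusion}

We have proved uniform Lyndon interpolation for lax logic, which answers Iemhoff's question, and for the constructive $\mu$-calculi over $\CK$ and $\WK$. In both settings the modalities are handled by partial rule applications, and the loops of proof search become fixed-point equations. In $\PLL$ these equations can be solved within the language because $\lax$ is a nucleus. In the $\mu$-calculi they are solved by the fixed-point operators.

Several questions remain. Our logics $\mCK$ and $\mWK$ are defined by validity in models. To transfer the results to Hilbert systems in the style of Kozen, one would want a completeness theorem for such systems, and the proof game may be a useful starting point. We have not treated the $\mu$-calculus with the Lewis arrow \cite{AG25}, where one modal step can produce several succedent formulas. We have also made no attempt to optimise the size of the interpolants for the $\mu$-calculi. Finally, unlike those of \cite{GS26}, our proofs have not been mechanised. The construction for $\PLL$ uses only finite sets and a bounded iteration, so it seems well suited to formalisation.

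\begin{thebibliography}{99}

\bibitem{AG25} Afshari, B., Grotenhuis, L.: Intuitionistic $\mu$-calculus with the Lewis arrow. In: TABLEAUX 2025, pp. 374--392. Springer (2026)

\bibitem{ALM21} Afshari, B., Leigh, G.E., Men\'endez Turata, G.: Uniform interpolation from cyclic proofs: the case of modal mu-calculus. In: TABLEAUX 2021. Springer (2021)

\bibitem{AMPR01} Alechina, N., Mendler, M., de Paiva, V., Ritter, E.: Categorical and Kripke semantics for constructive S4 modal logic. In: CSL 2001. Springer (2001)

\bibitem{ABL26} Almeida, R.N., Bezhanishvili, N., Lemal, S.: Fischer-Servi logic does not have interpolation. Preprint (2026)

\bibitem{AN01} Arnold, A., Niwi\'nski, D.: Rudiments of $\mu$-Calculus. North-Holland (2001)

\bibitem{BKMP19} Baldan, P., K\"onig, B., Mika-Michalski, C., Padoan, T.: Fixpoint games on continuous lattices. Proc. ACM Program. Lang. 3(POPL) (2019)

\bibitem{Bil06} B\'ilkov\'a, M.: Interpolation in Modal Logics. Ph.D. thesis, Univerzita Karlova (2006)

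\bibitem{DH00} D'Agostino, G., Hollenberg, M.: Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and {\L}o\'s--Tarski. J. Symb. Log. 65(1), 310--332 (2000)

\bibitem{FM97} Fairtlough, M., Mendler, M.: Propositional lax logic. Inf. Comput. 137(1), 1--33 (1997)

\bibitem{FGGS24} F\'er\'ee, H., van der Giessen, I., van Gool, S., Shillito, I.: Mechanised uniform interpolation for modal logics K, GL, and iSL. In: IJCAR 2024, pp. 43--60. Springer (2024)

\bibitem{Gie22} van der Giessen, I.: Uniform Interpolation and Admissible Rules. Ph.D. thesis, Utrecht University (2022)

\bibitem{GS26} van der Giessen, I., Shillito, I.: Uniform interpolation with constructive diamond. arXiv:2602.16880 (2026)

\bibitem{GTW02} Gr\"adel, E., Thomas, W., Wilke, T. (eds.): Automata, Logics, and Infinite Games. LNCS, vol. 2500. Springer (2002)

\bibitem{Iem19} Iemhoff, R.: Uniform interpolation and the existence of sequent calculi. Ann. Pure Appl. Log. 170(11), 102711 (2019)

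\bibitem{Iem24} Iemhoff, R.: Proof theory for lax logic. arXiv:2209.08976, revised version with a note on the uniform interpolation theorem

\bibitem{JW95} Janin, D., Walukiewicz, I.: Automata for the modal $\mu$-calculus and related results. In: MFCS 1995. Springer (1995)

\bibitem{Kur20} Kurahashi, T.: Uniform Lyndon interpolation property in propositional modal logics. Arch. Math. Log. 59, 659--678 (2020)

\bibitem{Kur24} Kurahashi, T.: Lyndon interpolation property for extensions of S4 and intermediate propositional logics. arXiv:2407.00505 (2024)

\bibitem{Li26} Li, X.: The failure of the uniform interpolation property of intuitionistic epistemic logic IEL. arXiv:2611.38896 (2026)

\bibitem{MSV15} Marti, J., Seifan, F., Venema, Y.: Uniform interpolation for coalgebraic fixpoint logic. In: CALCO 2015. LIPIcs (2015)

\bibitem{MP05} Mendler, M., de Paiva, V.: Constructive CK for contexts. In: CRR 2005 (2005)

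\bibitem{NW96} Niwi\'nski, D., Walukiewicz, I.: Games for the $\mu$-calculus. Theor. Comput. Sci. 163, 99--116 (1996)

\bibitem{Pac26} Pacheco, L.: The constructive $\mu$-calculus: game semantics and non-wellfounded proof systems. arXiv:2604.23273 (2026)

\bibitem{Pit92} Pitts, A.M.: On an interpretation of second order quantification in first order intuitionistic propositional logic. J. Symb. Log. 57(1), 33--52 (1992)

\bibitem{Rui84} Ruitenburg, W.: On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus. J. Symb. Log. 49(3), 892--899 (1984)

\bibitem{Sat26} Sato, Y.: Intuitionistic and constructive modal logics for classical modal logicians. arXiv:2608.29708 (2026)

\bibitem{SS26} Sierra Miranda, B., Studer, T.: Uniform Lyndon interpolation via non-wellfounded proofs. arXiv:2606.31890 (2026)

\bibitem{Wij90} Wijesekera, D.: Constructive modal logics I. Ann. Pure Appl. Log. 50(3), 271--301 (1990)

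\bibitem{Zie98} Zielonka, W.: Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theor. Comput. Sci. 200, 135--183 (1998)

\end{thebibliography}
\end{document}
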